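\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ri{\mathrm{i}}\def\rd{\mathrm{d}}\def\re{\mathrm{e}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\n{\mathfrak{n}}\def\bo{\mathfrak{b}}
\def\asl{\mathrm{sl}}\def\su{\mathrm{su}}
\def\lla{\langle\langle}\def\rra{\rangle\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ima}{Im}\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\Res}{Res}
\def\Proof{\noindent{\bf Proof:} }
\def\Done{$\quad\blacksquare$\medskip}

\begin{document}

\title{Jordan Structure of the Recursion Operators of the GMV\\ and Generalized Zakharov-Shabat Systems.\\ Expansions with Arbitrary Discrete Spectrum}
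\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Jordan form of the recursion operators of a generalized Zakharov-Shabat system on a simple Lie algebra at a non-real eigenvalue of any multiplicity. The number of blocks is the length of a Weyl group element, and their total size is twice the total order of vanishing of the principal minors of the scattering matrix. For the GMV system we give the complete list of Jordan types and show that each of them occurs, for both the Hermitian and the pseudo-Hermitian reduction and for any asymptotic values of the potential. We write the discrete part of the expansions over adjoint solutions in a Jordan basis and prove that the expansions of $L^p$ functions are uniformly equiconvergent with the Fourier integral.
\end{abstract}

\section{Introduction. The GMV System and Its Discrete Spectrum}

This paper concerns the recursion operators of the linear problem
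\begin{equation}\label{gmv}
\tilde L\tilde\psi=(\ri\partial_x-\lambda S)\tilde\psi=0,\qquad
S=\begin{pmatrix}0&u&v\\ \epsilon u^*&0&0\\ v^*&0&0\end{pmatrix},\qquad \epsilon|u|^2+|v|^2=1,
\end{equation}
where $\epsilon=\pm1$ and $^*$ is complex conjugation. It is known as the ${\rm GMV}_\epsilon$ system. The case $\epsilon=1$ is due to Gerdjikov, Mikhailov and Valchev \cite{GMV}, and the case $\epsilon=-1$ to Yanovski and Valchev \cite{YV1}. We take $u,v$ smooth, with integrable first and second derivatives. Their limits $u_\pm,v_\pm$ at $\pm\infty$ are not restricted further. The form of $S$ expresses a $\mathbb Z_2\times\mathbb Z_2$ Mikhailov reduction \cite{Mikh}: $h(S)=\sigma(S)=-S$, where
\[
h(X)=HXH,\quad \sigma(X)=-QX^\dag Q,\qquad H=\diag(-1,1,1),\quad Q=\diag(1,\epsilon,1).
\]

Problem \eqref{gmv} is gauge equivalent to a generalized Zakharov-Shabat (GZS) system
\begin{equation}\label{gzs}
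L\psi=(\ri\partial_x+q(x)-\lambda J)\psi=0 .
\end{equation}
We shall treat \eqref{gzs} on any complex simple Lie algebra $\g$. Here $J$ is a real regular element of a Cartan subalgebra $\h$, the potential takes values in the orthogonal complement $\h^\perp$, and $q,q_x\in L^1(\R)$.

Expansions over the eigenfunctions of the recursion operators $\Lambda_\pm$, the so-called adjoint solutions, go back to Kaup \cite{Kaup} and to Gerdjikov and Khristov \cite{GKh} for $\asl(2)$; see also \cite{IKK}. They were extended to simple Lie algebras in \cite{G86,GY94}, to systems with reductions in \cite{GY15}, and to the GMV system in \cite{GGMV,YV1}. A recent extension to non-vanishing $q$ is \cite{GI}.

The work closest to ours is that of Yanovski and Valchev \cite{YV2}, which adds the discrete spectrum to the GMV expansions. Its contribution is a sum of residues, evaluated there under the assumption that the adjoint solutions have simple poles. Jordan blocks of size two are found on the spans of the first two Laurent coefficients, and three alternatives are listed for the components of these spans of given $h$-parity. The root subspaces themselves are not determined. To our knowledge their Jordan form has not been described for algebras of rank greater than one.

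We remove the assumption on the poles and prove the following.
\begin{itemize}
\item For any $\g$, the Jordan blocks at a non-real eigenvalue are given by the Smith form of an explicit matrix. Their number is $\ell(w)$, where $w$ labels the Bruhat cell containing the scattering data. Their total size is $2\sum_jm_j$, where $m_j$ are the orders of the zeros of the principal minors. At least one block is nontrivial (Theorem \ref{th:jordan}).
\item For $\asl(3)$ the sizes are given by closed formulas (Theorem \ref{th:sl3}). For ${\rm GMV}_\pm$ we list all possible types and realize each of them (Theorem \ref{th:gmv}). For example, a simple imaginary zero of the first minor always gives blocks of sizes $(2,1,1)$, while a double one gives either $(4,2,2)$ or $(3,3,2)$.
\item We obtain the discrete part of the expansions in a biorthogonal Jordan basis. The expansions converge almost everywhere for functions in $L^p$, $1<p<\infty$, with no assumption on the spectrum (Theorems \ref{th:proj} and \ref{th:exp}).
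\item On the functions of either $h$-parity, the square of the recursion operator has exactly the same blocks (Theorem \ref{th:square}).
\end{itemize}

Several of our tools are standard. The integral equation in Lemma \ref{lem:small} is that of Beals and Coifman \cite{BC}, and the use of truncated potentials follows Zhou \cite{Zhou}. Reading Jordan chains from a characteristic matrix function is a classical idea, see \cite{GS,CLS}. The contour integration of the Green function is the method of \cite{G86,GY94}. The double cosets underlying Section \ref{sec:alg} were studied, for other purposes, in \cite{OPV}.

\section{Gauge Equivalence and Analytic Solutions}

We recall the gauge transformation from \cite{YV1}. Put
\[
g=\frac1{\sqrt2}\begin{pmatrix}1&0&-1\\ \epsilon u^*&\sqrt2v&\epsilon u^*\\ v^*&-\sqrt2u&v^*\end{pmatrix},\qquad
K=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad J=\diag(1,0,-1).
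\]
Then $Sg=gJ$, $\det g=1$, $g^\dag Qg=Q$ and $Hg=gK$. Let
\[
\psi_0=\re^{\ri\vartheta\diag(1,-2,1)}g^{-1},\qquad \vartheta(x)=-\frac\ri2\int_{-\infty}^x(\epsilon uu_y^*+vv_y^*)\,\rd y\in\R .
\]
The substitution $\psi=\psi_0\tilde\psi$ turns \eqref{gmv} into \eqref{gzs}, with an off-diagonal potential $q=-\ri\psi_{0x}\psi_0^{-1}$ such that
\begin{equation}\label{qsym}
q,q_x\in L^1,\qquad KqK=q,\qquad Qq^\dag Q=q .
\end{equation}
For an element $X$ of the algebra we write $\tilde X=\Ad(\psi_0^{-1})X$. Since $\psi_0^{\pm1}$ and $\psi_{0x}$ are bounded, this map preserves $L^p$ and $W^{1,p}$. We may therefore work with \eqref{gzs} until Section \ref{sec:red}.

Let $G$ be the simply connected group of $\g$, taken in a faithful representation. The positive roots $\Delta_+$ are those with $\alpha(J)>0$. The root vectors satisfy $\langle E_\alpha,E_{-\alpha}\rangle=1$ for the Killing form. As usual, $\n_\pm$ and $\bo_\pm=\h\oplus\n_\pm$ are the nilpotent and Borel subalgebras, with groups $N_\pm$ and $B_\pm$. We denote by $P_\pm$ the projection onto $\n_\pm$ along $\bo_\mp$, and put $\pi_0=P_++P_-$.

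The principal minor $a_j(C)$ of $C\in G$ is its diagonal matrix element on the highest vector of the $j$-th fundamental representation. For ${\rm SL}(n)$ it is the upper left minor of order $j$. We use the Bruhat decomposition $G=\bigsqcup_wB_-wB_+$. Its big cell $B_-B_+$ is the set where no $a_j$ vanishes \cite{Borel}. For $\ima\lambda>0$ and $A\in G$ one has
\begin{equation}\label{dyn}
\begin{array}{l}
\re^{-\ri\lambda Jx}A\re^{\ri\lambda Jx}\to1\ \mbox{ as }x\to-\infty\iff A\in N_+,\\[3pt]
\re^{-\ri\lambda Jx}A\re^{\ri\lambda Jx}\ \mbox{ is bounded as }x\to+\infty\iff A\in B_- .
\end{array}
\end{equation}

Everything below is written for the upper half-plane $\C_+$. For $\C_-$ one interchanges the positive and the negative roots; the resulting objects carry the superscript $-$. The letter $c$ denotes positive constants.

\begin{lemma}\label{lem:small}
Let $q_0\in L^1(\R,\g)$ have sufficiently small norm. Then \eqref{gzs} with potential $q_0$ has a $G$-valued solution $f(x,\lambda)\re^{-\ri\lambda Jx}$, holomorphic in $\C_+$ and continuous up to $\R$, such that $|f-1|\le c\|q_0\|_1$. For $\lambda\in\C_+$ it satisfies $f\to1$ as $x\to-\infty$, and it is the only solution with this limit and with $f^{\pm1}$ bounded. The same holds with the normalization at $+\infty$.
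\end{lemma}

\Proof Let $\Pi$ project the space of matrices onto the sum of the eigenspaces of $\ad_J$ with positive eigenvalues. The equation
\begin{equation}\label{bc}
f(x)=1+\ri\int_{-\infty}^x\re^{-\ri\lambda(x-y)\ad_J}(1-\Pi)(q_0f)\,\rd y-\ri\int_x^\infty\re^{-\ri\lambda(x-y)\ad_J}\Pi(q_0f)\,\rd y
\end{equation}
has uniformly bounded exponentials for $\ima\lambda\ge0$. Its Neumann series gives the estimate and the dependence on $\lambda$. Dominated convergence gives the limit. For the normalization at $+\infty$, include the zero eigenvalue in $\Pi$.

If $f_1,f_2$ are two such solutions, then $f_1^{-1}f_2=\re^{-\ri\lambda Jx}A\re^{\ri\lambda Jx}$ with constant $A$. This function is bounded on $\R$, hence constant, hence equal to $1$.

By Chevalley's theorem \cite{Borel} the semisimple group $G$ is the stabilizer of a tensor $\mathbf t$. The tensor $\mathbf t_0=(f\re^{-\ri\lambda Jx})^{-1}\mathbf t$ does not depend on $x$. For $\lambda\in\C_+$ the bounded function $f^{-1}\mathbf t=\re^{-\ri\lambda Jx}\mathbf t_0$ is again constant, so it equals its limit $\mathbf t$. Thus $f\in G$, and by continuity this holds for real $\lambda$ too.\Done

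Apply the lemma to the restriction of $q$ to a far left half-line, with the normalization at $-\infty$. Continue the result from that half-line to a solution $\phi_<=f_<\re^{-\ri\lambda Jx}$ of \eqref{gzs} on $\R$. A far right half-line, with the normalization at $+\infty$, gives $\phi_>=f_>\re^{-\ri\lambda Jx}$. We put
\begin{equation}\label{defC}
C(\lambda)=\phi_>^{-1}\phi_<\in G,\qquad a_j(\lambda)=a_j(C(\lambda)).
\end{equation}
By \eqref{dyn} and its mirror image, the double coset $N_-CN_+$ does not depend on the half-lines. For real $\lambda$, equation \eqref{bc} shows that $\phi_<$ and $\phi_>$ differ from the Jost solutions by right factors in $N_+$ and $N_-$ respectively. So the $a_j(\lambda)$ are the analytic continuations of the principal minors of the scattering matrix $T(\lambda)$. If $q$ has compact support one can take $C=T$.

Where no $a_j$ vanishes we have the Gauss decomposition $C=n_-tn_+$. It defines the fundamental analytic solution
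\begin{equation}\label{fas}
\chi^+=\phi_<n_+^{-1}=\phi_>n_-t .
\end{equation}
For $\lambda\in\C_+$ the function $\chi^+\re^{\ri\lambda Jx}$ and its inverse are bounded on $\R$, and both tend to $1$ at $-\infty$. As in Lemma \ref{lem:small}, these properties determine $\chi^+$.

\begin{lemma}\label{lem:large}
There is $\rho\ge1$ such that for $|\lambda|\ge\rho$, $\ima\lambda\ge0$ no $a_j(\lambda)$ vanishes, and $|\chi^+\re^{\ri\lambda Jx}-1|\le c/|\lambda|$ uniformly in $x$.
\end{lemma}

\Proof Put $q_1=\ad_J^{-1}q$. The substitution $\psi=\re^{q_1/\lambda}\psi'$ replaces $q$ by a potential of size $O((|q_x|+|q|^2)/|\lambda|)$. For large $\lambda\in\C_+$, Lemma \ref{lem:small} then gives a solution $f\re^{-\ri\lambda Jx}$ of \eqref{gzs} with $f=1+O(1/\lambda)$ and $f(-\infty)=1$. By \eqref{dyn} it equals $\phi_<n=\phi_>b$ with $n\in N_+$, $b\in B_-$. Hence $C=bn^{-1}$ lies in the big cell and the solution is $\chi^+$. Moreover $t=f(+\infty)=1+O(1/\lambda)$, so $a_j=1+O(1/\lambda)$. The estimates extend to real $\lambda$ by continuity.\Done

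\section{Algebraic Preliminaries}\label{sec:alg}

To $C\in G$ we attach the linear map
\begin{equation}\label{defM}
M=P_+\circ\Ad C:\ \n_+\to\n_+ .
\end{equation}
Multiplying $C$ by $B_-$ on the left or by $B_+$ on the right multiplies $M$ by invertible maps on the same sides.

Let $\mathcal O$ be the ring of germs of holomorphic functions at $z=0$, and let $\ord$ denote the order of vanishing. Throughout this section $C(z)$ is a holomorphic germ in $G$ for which the orders $m_j=\ord a_j$ are finite and not all zero. In suitable $\mathcal O$-bases of its domain and target, $M(z)$ takes the Smith form $\diag(z^{d_1},z^{d_2},\dots)$ with $d_1\ge d_2\ge\dots\ge0$. We call $(d_1,d_2,\dots)$ the \emph{type} of $C$.

\begin{theorem}\label{th:alg}
Let $C(0)\in B_-wB_+$. Then $\sum_id_i=2\sum_jm_j$, exactly $\ell(w)$ of the $d_i$ are positive, and $d_1\ge2$. For $\g=\asl(n)$ one also has $d_1\le2\max_jm_j$.
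\end{theorem}

\Proof For $C=n_-tn_+$ the map $M$ is $\Ad t|_{\n_+}$ multiplied on both sides by unipotent maps. The sum of the positive roots is twice the sum of the fundamental weights. Hence
\begin{equation}\label{det}
\det M=\prod_ja_j^2
\end{equation}
on the big cell, and by density on all of $G$. This gives the first claim. The number of positive $d_i$ is $\dim\ker M(0)$. It may be computed for $C=w$, where the kernel is spanned by the $E_\alpha$ with $\alpha>0>w\alpha$. Their number is $\ell(w)$.

Next, $d_1$ is the order of the pole of $M^{-1}$. Write $C=bn$ with meromorphic $b(z)\in B_-$ and $n(z)\in N_+$. Then
\[
C_zC^{-1}=b_zb^{-1}+\Ad C\,(n^{-1}n_z),\qquad\mbox{so}\qquad n^{-1}n_z=M^{-1}P_+(C_zC^{-1}).
\]
Suppose $d_1\le1$. Then $n^{-1}n_z$ has at most a simple pole, with nilpotent residue $A$. By the theory of regular singular points, $n$ is a constant matrix times $z^A$ times a holomorphic invertible matrix. Since $n$ is single-valued, $A=0$. So $n$ and $b$ are holomorphic and $C(0)$ lies in the big cell, contrary to our assumption.

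Finally, let $\g=\asl(n)$. The projection of $\g$ onto $\Ad C(\n_+)$ along $\bo_-$ is $\Ad C\circ M^{-1}\circ P_+$, so its pole has order $d_1$. This projection also equals $\Ad n_-\circ P_+\circ\Ad n_-^{-1}$, that is,
\[
X\mapsto\sum_{j=1}^{n-1}(\Pi_j-\Pi_{j-1})X(1-\Pi_j),\qquad \Pi_0=0 .
\]
Here $\Pi_j$ projects $\C^n$ onto the span of the first $j$ columns of $C$, along the last $n-j$ basis vectors. By Cramer's rule $a_j\Pi_j$ is holomorphic, and the bound follows.\Done

For $\asl(3)$ the type can be written down. Put $\hat C=C^{-1}$, so that $a_1=C_{11}$ and $a_2=\hat C_{33}$. Define
\begin{equation}\label{inv}
\begin{array}{c}
\mu=\min(m_1,m_2),\qquad \nu=\max(m_1,m_2),\qquad k=\min(\ord C_{11},\ord C_{12},\ord C_{21}),\\[4pt]
D=C_{22}a_1^2+\hat C_{22}a_2^2-a_1a_2,\qquad r=\min(k,\ \ord D-2\mu).
\end{array}
\end{equation}

\begin{theorem}\label{th:sl3}
For $\g=\asl(3)$ the type of $C$ is
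\begin{equation}\label{type}
d_1=2\nu-r,\qquad d_2=2\mu+r-\min(\mu,2k),\qquad d_3=\min(\mu,2k).
\end{equation}
For given $m_1,m_2$ the types that occur are exactly the following:
\begin{itemize}
\item[\rm(A)] $(2\nu,\ 2\mu-2k,\ 2k)$, where $0\le2k\le\mu$;
\item[\rm(B)] $(2m-r,\ 2m-2k+r,\ 2k)$, where $m_1=m_2=m$ and $1\le r\le k\le m/2$;
\item[\rm(C)] $(2m,\ m,\ m)$, where $m_1=m_2=m$ is odd.
\end{itemize}
\end{theorem}

\Proof In the basis of matrix units $e_{12},e_{23},e_{13}$,
\[
M=\begin{pmatrix}
a_1\hat C_{22}&C_{12}\hat C_{32}&a_1\hat C_{32}\\
C_{21}\hat C_{23}&a_2C_{22}&a_2C_{21}\\
a_1\hat C_{23}&a_2C_{12}&a_1a_2
\end{pmatrix}.
\]
Since $\det C=1$, the cofactor formulas give
\begin{equation}\label{cof}
\begin{array}{ll}
C_{12}C_{21}=a_1C_{22}-a_2,\quad&\hat C_{23}\hat C_{32}=a_2\hat C_{22}-a_1,\\[3pt]
\hat C_{23}=C_{13}C_{21}-a_1C_{23},\quad&\hat C_{32}=C_{12}C_{31}-a_1C_{32}.
\end{array}
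\end{equation}
These identities, and the same ones with $C$ and $\hat C$ interchanged and the order of the indices reversed, show that the ideals $(a_1,C_{12},C_{21})$ and $(a_2,\hat C_{23},\hat C_{32})$ coincide. Both are $z^k\mathcal O$.

By the first line of \eqref{cof}, the nine $2\times2$ minors of $M$ are, up to sign,
\[
D,\quad a_1^3,\quad a_1^2C_{12},\quad a_1^2C_{21},\quad a_2^3,\quad a_2^2\hat C_{23},\quad a_2^2\hat C_{32},\quad0,\quad0 .
\]
Their least order is $d_2+d_3=2\mu+r$. Then \eqref{det} gives $d_1=2\nu-r$.

The cell with $\ell(w)=3$ is defined by $C_{11}=C_{12}=C_{21}=0$. So if $k=0$, Theorem \ref{th:alg} gives $d_3=0$. If $k>0$, then $C_{13},C_{31},C_{22},\hat C_{22}$ are units of $\mathcal O$. By the second line of \eqref{cof}, the entries of $M$ generate the ideal $(a_1,a_2,C_{12}^2,C_{21}^2)$. Hence $d_3=\min(\mu,2k)$, and \eqref{type} is proved.

We now check that only the listed types occur. If $k=0$ we are in case (A). If $k>0$ and $m_1\ne m_2$, then $\ord D=2\mu$ and $\ord(C_{12}C_{21})=\mu$. Thus $r=0$ and $2k\le\mu$, which is again (A). Let $m_1=m_2=m$. If $2k\le m$ we get (A) or (B). If $2k>m$, the identity
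\[
D=a_1a_2+a_1C_{12}C_{21}+a_2\hat C_{23}\hat C_{32}
\]
gives $r=0$. The type is then $(2m,m,m)$, which is (C) for odd $m$ and belongs to (A) for even $m$.

For the converse we use the matrices
\begin{equation}\label{models}
C'=\begin{pmatrix}z^{m_1}&-z^{m_2}&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
C''=\begin{pmatrix}a_1&-\xi&1\\ \eta&-1&0\\1&0&0\end{pmatrix},\quad \xi\eta=a_1+a_2 .
\end{equation}
The first gives (A) with $k=0$. For the second, $D=-(a_2-\omega a_1)(a_2-\omega^2a_1)$ with $\omega=\re^{2\pi\ri/3}$. Take $\xi=z^k$ and $\eta=(a_1+a_2)/z^k$. Then $a_j=z^{m_j}$ gives (A) with $k\ge1$, and $a_1=z^m$, $a_2=\omega z^m(1+z^r)$ gives (B). Finally, $\xi=\eta=0$ and $a_1=-a_2=z^m$ gives (C).\Done

\section{Recursion Operators and Their Jordan Form}

The recursion operators of \eqref{gzs} are \cite{G86}
\begin{equation}\label{Lam}
\Lambda_\pm Z=\ad_J^{-1}\Big(\ri Z_x+\pi_0[q,Z]+\ri\Big[q,\int_{\pm\infty}^x(1-\pi_0)[q,Z]\,\rd y\Big]\Big).
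\end{equation}
Fix $1\le p<\infty$, and let $p'$ be the conjugate exponent. We consider $\Lambda_\pm$ in $L^p(\R,\h^\perp)$, with domain $W^{1,p}$. Since $q\in L^1\cap L^\infty$, they are bounded perturbations of $\ri\ad_J^{-1}\partial_x$ and hence closed. They are tied to the equation
\begin{equation}\label{adj}
\ri Y_x+[q-\lambda J,Y]=[J,F].
\end{equation}

\begin{lemma}\label{lem:Y}
Let $\ima\lambda\ne0$ and $F\in L^p(\R,\h^\perp)$. Every bounded solution $Y$ of \eqref{adj} has $\pi_0Y\in W^{1,p}$, and
\begin{equation}\label{est}
\|\pi_0Y\|_p\le c\,|\ima\lambda|^{-1}\big(\|F\|_p+\|q\|_p\|Y\|_\infty\big).
\end{equation}
The map $Y\mapsto Z=\pi_0Y$ is a bijection from the bounded solutions with $Y(-\infty)=0$ onto the solutions of $(\Lambda_--\lambda)Z=F$.
\end{lemma}

\Proof A root component $Y_\alpha$ satisfies $\ri\partial_xY_\alpha-\lambda\alpha(J)Y_\alpha=([J,F]-[q,Y])_\alpha\in L^p$. The only bounded solution of this scalar equation is the convolution of the right side with a one-sided decaying exponential. This proves the first assertion.

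With the condition $Y(-\infty)=0$, the $\h$-component of \eqref{adj} reads
\[
Y=Z+\ri\int_{-\infty}^x(1-\pi_0)[q,Z]\,\rd y .
\]
The $\h^\perp$-component then becomes $(\Lambda_--\lambda)Z=F$. Conversely, for $Z\in W^{1,p}$ this formula defines a bounded function vanishing at $-\infty$.\Done

The adjoint solutions are ${\bf e}^\pm_\alpha=\pi_0\Ad(\chi^\pm)E_\alpha$. We also put ${\bf c}_j=\pi_0\Ad(\chi^+)W_j$, where $W_j$ is an orthonormal basis of $\h$. A tensor $A\otimes B$ is identified with the map $X\mapsto A\langle B,X\rangle$.

\begin{theorem}\label{th:jordan}
The spectrum of $\Lambda_\pm$ in $\C_+$ is the set of zeros of $\prod_ja_j(\lambda)$, and each of its points $\lambda_0$ is an isolated eigenvalue. The sizes of the Jordan blocks of either operator at $\lambda_0$ are the positive entries of the type of $C(\lambda_0+z)$.

Consequently, if $C(\lambda_0)\in B_-wB_+$ and $a_j$ vanishes at $\lambda_0$ to order $m_j$, then the geometric multiplicity is $\ell(w)$ and the algebraic multiplicity is $2\sum_jm_j$. The eigenvalue is never semisimple. For $\asl(3)$ the blocks are given by \eqref{type}.
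\end{theorem}

\Proof Consider $\Lambda_-$ first. Let $\lambda_0\in\C_+$, $d\ge1$ and $Z\in\ker(\Lambda_--\lambda_0)^d$. For $0\le l<d$ put $Z_l=(\Lambda_--\lambda_0)^{d-1-l}Z$, and let $Y_l$ correspond to $Z_l$ by Lemma \ref{lem:Y}. Then $Y=\sum_lz^lY_l$ solves
\[
\ri Y_x+[q-(\lambda_0+z)J,Y]\equiv0\pmod{z^d}.
\]
Its coefficients are bounded and vanish at $-\infty$. By induction on $l$, the lemma also shows that every such $Y$ comes from a unique $Z$.

The general solution of the last equation is
\[
Y\equiv\Ad f_<\,\Ad\re^{-\ri\lambda Jx}X(z)\equiv\Ad f_>\,\Ad\re^{-\ri\lambda Jx}\Ad C\,X(z),\qquad\lambda=\lambda_0+z,
\]
with $X\in\g\otimes\mathcal O/z^d$. By Cauchy's estimates, the Taylor coefficients in $z$ of $f_<^{\pm1}$ are bounded for $x\le0$, and those of $f_>^{\pm1}$ are bounded for $x\ge0$. The map $\Ad\re^{-\ri\lambda Jx}$ fixes $\h$ and multiplies $E_\alpha$ by $\re^{-\ri\lambda\alpha(J)x}$. Look at the lowest nonzero Taylor coefficient of each component. It follows that $Y$ vanishes at $-\infty$ exactly when $X$ has values in $\n_+$. Likewise, $Y$ is bounded at $+\infty$ exactly when $P_+\Ad C\,X\equiv0$. Therefore
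\begin{equation}\label{ker}
\ker(\Lambda_--\lambda_0)^d\cong\ker\big(M(\lambda_0+z)\bmod z^d\big).
\end{equation}
By Lemma \ref{lem:large} no $a_j$ vanishes identically. The right side of \eqref{ker} has dimension $\sum_i\min(d,d_i)$ for every $d$. These dimensions determine the Jordan blocks, whose sizes are thus the positive $d_i$.

Now let $\lambda\in\C_+$ be a point where no $a_j$ vanishes. By \eqref{det} and \eqref{ker}, $\Lambda_--\lambda$ is injective. With $\theta$ the Heaviside function, put
\begin{equation}\label{green}
\mathcal R^+(x,y,\lambda)=\ri\Ad\chi^+(x,\lambda)\,\big(P_+-\theta(x-y)\big)\Ad\chi^+(y,\lambda)^{-1}.
\end{equation}
Then
\begin{equation}\label{green2}
\pi_0\mathcal R^+\pi_0=\left\{\begin{array}{ll}
\ri\sum_{\alpha>0}{\bf e}^+_\alpha(x)\otimes{\bf e}^+_{-\alpha}(y),&x<y,\\[5pt]
-\ri\sum_{\alpha>0}{\bf e}^+_{-\alpha}(x)\otimes{\bf e}^+_\alpha(y)-\ri\sum_j{\bf c}_j(x)\otimes{\bf c}_j(y),\quad&x>y.
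\end{array}\right.
\end{equation}
The root terms of $\mathcal R^+$ decay exponentially in $|x-y|$. The function $\Ad(\chi^+)W_j$ is a bounded solution of \eqref{adj} with $F=0$, so ${\bf c}_j\in L^1\cap L^\infty$ by \eqref{est}. Hence for $F\in L^p$ the function $Y=\int\mathcal R^+[J,F]\,\rd y$ is bounded and vanishes at $-\infty$. It solves \eqref{adj} by variation of constants. So $\Lambda_--\lambda$ is also surjective, and its inverse is $F\mapsto\pi_0Y$.

The reflection $x\to-x$ interchanges $\Lambda_-$ with $\Lambda_+$, $\n_+$ with $\n_-$, and $C$ with $C^{-1}$. It replaces $M$ by $P_-\circ\Ad C^{-1}|_{\n_-}$. This is the transpose of $M$ for the Killing form, and has the same Smith form. The remaining assertions follow from Theorems \ref{th:alg} and \ref{th:sl3}.\Done

\begin{corollary}
For $\g=\asl(n)$ no block is larger than $2\max_jm_j$. If all $m_j\le1$ and $m=\sum_jm_j$, the Jordan form consists of $2m-\ell(w)$ blocks of size two and $2\ell(w)-2m$ blocks of size one.
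\end{corollary}

\section{Expansions over the Adjoint Solutions}

Put $\lla Z_1,Z_2\rra=\int_\R\langle Z_1,Z_2\rangle\,\rd x$ and
\[
\mathcal Q^\pm(x,y,\lambda)=\sum_{\alpha>0}{\bf e}^\pm_{\pm\alpha}(x,\lambda)\otimes{\bf e}^\pm_{\mp\alpha}(y,\lambda).
\]
We begin with the contribution of an eigenvalue $\lambda_0\in\C_+$. The Smith form provides $\mathcal O$-bases $X_i(z)$ of $\n_+\otimes\mathcal O$ and $X^i(z)$ of $\n_-\otimes\mathcal O$ such that $\langle X^j,\Ad C\,X_i\rangle=z^{d_i}\delta_{ij}$. Define $\Phi_{i,l}$ and $\Psi_{i,l}$ by
\[
\pi_0\Ad\phi_<(x,\lambda_0+z)X_i(z)=\sum_{l\ge0}z^l\Phi_{i,l}(x),\qquad
\pi_0\Ad\phi_>(x,\lambda_0+z)X^i(z)=\sum_{l\ge0}z^l\Psi_{i,l}(x).
\]

\begin{theorem}\label{th:proj}
The functions $\Phi_{i,l}$ and $\Psi_{i,l}$ with $0\le l<d_i$ form Jordan bases at $\lambda_0$ for $\Lambda_-$ and $\Lambda_+$ respectively. The Riesz projection of $\Lambda_-$ at $\lambda_0$ is
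\begin{equation}\label{riesz}
\mathcal P_{\lambda_0}F=-\ri\sum_i\ \sum_{l+l'=d_i-1}\Phi_{i,l}\,\lla\Psi_{i,l'},[J,F]\rra .
\end{equation}
Moreover, $\lla\Psi_{i,d_i-1-l},[J,\Phi_{j,l'}]\rra=\ri\,\delta_{ij}\delta_{ll'}$.
\end{theorem}

\Proof We have $MX_i\equiv0\pmod{z^{d_i}}$. By the proof of Theorem \ref{th:jordan}, the $\Phi_{i,l}$ with $l<d_i$ lie in $L^1\cap L^\infty$ and satisfy $(\Lambda_--\lambda_0)\Phi_{i,l}=\Phi_{i,l-1}$, where $\Phi_{i,-1}=0$. The same holds for $\Psi_{i,l}$ and $\Lambda_+$.

From \eqref{fas} we get
\[
\mathcal Q^+=\pi_0\Ad\phi_<(x)\,M^{-1}P_+\Ad\phi_>(y)^{-1}\pi_0,\qquad M^{-1}P_+=\sum_iz^{-d_i}X_i\otimes X^i .
\]
The term with $\theta$ in \eqref{green} contains only the propagator of \eqref{adj}, which is entire in $\lambda$. So $\mathcal P_{\lambda_0}$, which is minus the residue of the resolvent, acts on $[J,F]$ with the kernel $-\ri\Res_{\lambda_0}\mathcal Q^+$. This proves \eqref{riesz} for compactly supported $F$, and by density for all $F$.

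The range of $\mathcal P_{\lambda_0}$ contains the root subspace, whose dimension is $\sum_id_i$. By \eqref{riesz} it lies in the span of the $\sum_id_i$ functions $\Phi_{i,l}$. These therefore form a basis of the root subspace. The identity $\mathcal P_{\lambda_0}\Phi_{j,l'}=\Phi_{j,l'}$ is the stated biorthogonality. It shows that the $\Psi_{i,l}$ are independent, so they too form a basis.\Done

The minors may also vanish on the real axis. For the GMV system this can be forced by the asymptotic values alone. Indeed, $T(0)=\psi_0(+\infty)\psi_0(-\infty)^{-1}$ gives
\[
2|a_1(0)|=|1+\epsilon u_+u_-^*+v_+v_-^*| ,
\]
which vanishes, for instance, when $(u_+,v_+)=-(u_-,v_-)$. We therefore use contours that avoid all zeros.

Let $\rho$ be as in Lemma \ref{lem:large} for both half-planes, and let $R\ge\rho$. The path $\gamma_R^\pm$ goes from $-R$ to $R$ along the real axis, except that the segment $[-\rho,\rho]$ is replaced by a half-circle in $\C_\pm$. Define
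\begin{equation}\label{partial}
\mathcal K_R(x,y)=\frac1{2\pi}\int_{\gamma_R^+}\mathcal Q^+\rd\lambda-\frac1{2\pi}\int_{\gamma_R^-}\mathcal Q^-\rd\lambda,\qquad
F_R(x)=\int_\R\mathcal K_R(x,y)[J,F(y)]\,\rd y .
\end{equation}
For $q=0$ and $F=\sum_\alpha F_\alpha E_\alpha$ this is the Dirichlet integral
\[
F_R^0(x)=\sum_\alpha E_\alpha\int_\R\frac{\sin\big(R|\alpha(J)|(x-y)\big)}{\pi(x-y)}\,F_\alpha(y)\,\rd y .
\]

\begin{theorem}\label{th:exp}
For $F\in L^p(\R,\h^\perp)$, $1\le p<\infty$,
\begin{equation}\label{equi}
\sup_x|F_R(x)-F_R^0(x)|\le c\,R^{-1/p'}\|F\|_p ,
\end{equation}
and the left side tends to zero for $p=1$ as well. In particular, $F_R\to F$ almost everywhere if $p>1$.

If the minors have no real zeros, there are finitely many non-real eigenvalues, and
\begin{equation}\label{split}
F_R(x)=\int_\R\Big(\frac1{2\pi}\int_{-R}^R(\mathcal Q^+-\mathcal Q^-)\,\rd\lambda\Big)[J,F(y)]\,\rd y+\sum_{\lambda_0}\mathcal P_{\lambda_0}F(x).
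\end{equation}
\end{theorem}

\Proof By Lemma \ref{lem:large} we may replace $\gamma_R^\pm$ by half-circles of radius $R$. We may also replace $\ri\mathcal Q^\pm$ by $\pi_0\mathcal R^\pm\pi_0$. Indeed, the difference is the same entire function in both half-planes, so it cancels in \eqref{partial}.

On the upper half-circle we compare \eqref{green2} with the same kernel for $q=0$. By Lemma \ref{lem:large} the root terms differ by at most $cR^{-1}\re^{-\beta\ima\lambda\,|x-y|}$, where $\beta=\min_{\alpha>0}\alpha(J)$. The same lemma gives $\|{\bf c}_j\|_\infty\le c/R$, and \eqref{est} gives $\|{\bf c}_j\|_1\le c/\ima\lambda$. So the difference of the two kernels, as a function of $y$, has $L^{p'}$ norm at most $cR^{-1}(\ima\lambda)^{-1/p'}$, uniformly in $x$. The integral of this bound over the half-circle is
\[
cR^{-1/p'}\int_0^\pi(\sin\varphi)^{-1/p'}\rd\varphi ,
\]
which is finite because $p<\infty$. The lower half-circle is treated in the same way. H\"older's inequality now gives \eqref{equi}, and shows that the integral defining $F_R$ converges absolutely.

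For $p=1$ the limit follows from \eqref{equi} and the density of $L^1\cap L^2$ in $L^1$. For $1<p<\infty$ the Dirichlet integrals of an $L^p(\R)$ function converge to it almost everywhere, by the Carleson-Hunt theorem \cite{Graf}.

If there are no real zeros, then the zeros form a bounded set with no accumulation point, so they are finite in number. Pushing $\gamma_R^\pm$ onto the real axis produces the terms $-\ri\Res\mathcal Q^\pm$, which are the kernels of the Riesz projections.\Done

\section{$\Lambda$-Operators of the Reduced Systems}\label{sec:red}

We return to \eqref{gmv}. Its recursion operators $\tilde\Lambda_\pm=\Ad(\psi_0^{-1})\circ\Lambda_\pm\circ\Ad(\psi_0)$ act on functions orthogonal to $\ker\ad_S$. Let $\pi_S$ be the orthogonal projection onto such functions, and put $S_1=S^2-2/3$. Then \cite{YV1}
\[
\tilde\Lambda_\pm Z=\ri\ad_S^{-1}\pi_S\Big(Z_x+\frac{S_x}{12}\int_{\pm\infty}^x\langle Z,S_y\rangle\,\rd y+\frac{S_{1x}}4\int_{\pm\infty}^x\langle Z,S_{1y}\rangle\,\rd y\Big).
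\]
One sees that $\tilde\Lambda_\pm$ anticommutes with $h$ and commutes with the antilinear map $\sigma$. So the Jordan forms at $\pm\lambda_0$ and $\pm\lambda_0^*$ coincide, and it suffices to consider $\lambda_0\in\C_+$ with $\rea\lambda_0\ge0$.

Put $\Gamma=KQ$. By \eqref{qsym}, the map $\psi(x,\lambda)\mapsto\Gamma(\psi(x,-\lambda^*)^\dag)^{-1}\Gamma$ preserves \eqref{gzs}, also for the truncated potentials, and it fixes $\re^{-\ri\lambda Jx}$. By uniqueness it fixes $\phi_<$ and $\phi_>$. Therefore
\begin{equation}\label{Csym}
C(\lambda)^{-1}=\Gamma C(-\lambda^*)^\dag\Gamma,\qquad a_2(\lambda)=a_1(-\lambda^*)^* .
\end{equation}
Thus $m_1$ and $m_2$ are the orders of the single function $a_1$ at $\lambda_0$ and at $-\lambda_0^*$.

\begin{theorem}\label{th:gmv}
Let $\lambda_0\in\C_+$ be an eigenvalue of $\tilde\Lambda_\pm$. If $\rea\lambda_0\ne0$, its Jordan type is one of {\rm(A)}, {\rm(B)}, {\rm(C)}. If $\rea\lambda_0=0$, then $m_1=m_2=m$ and there are exactly three blocks, of sizes
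\begin{equation}\label{imag}
(2m-r,\ m+r,\ m),\qquad\mbox{with }0\le r\le m/2\mbox{ for even }m,\quad r=0\mbox{ for odd }m .
\end{equation}

Conversely, fix $\epsilon=\pm1$, any asymptotic values $(u_\pm,v_\pm)$ with $\epsilon|u_\pm|^2+|v_\pm|^2=1$, and finitely many distinct points $\lambda_j\in\C_+$ with $\rea\lambda_j\ge0$. At each point prescribe orders $m_1,m_2$ and a type allowed above. Then there is a smooth ${\rm GMV}_\epsilon$ potential, equal to $(u_\pm,v_\pm)$ for large $\pm x$, which has these orders and types at the points $\lambda_j$.
\end{theorem}

\Proof The first assertion follows from Theorems \ref{th:sl3} and \ref{th:jordan}. Let $\lambda_0$ be imaginary, and put $\lambda=\lambda_0+\ri\tau$ with $\tau$ real. By \eqref{Csym} we have $m_1=m_2$ and $C^\dag\Gamma C=C\Gamma C^\dag=\Gamma$. The $(1,1)$ entries of these relations read
\[
\epsilon|C_{21}|^2=-2\rea(a_1C_{31}^*),\qquad\epsilon|C_{12}|^2=-2\rea(a_1C_{13}^*).
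\]
Hence $2k\ge m$ and $d_3=m$. The types in Theorem \ref{th:sl3} with $d_3=m$ are those in \eqref{imag}.

We prove the converse in four steps.

{\it Step 1. Local models.} At a point with $\rea\lambda_j>0$ choose a germ $C_j$ of the prescribed type from \eqref{models}. At an imaginary point we need in addition $C_j^\dag\Gamma C_j=\Gamma$ for real $\tau$. The matrix $C''$ has this property when $\eta=-\epsilon\xi^*$ and $a_2=a_1^*$. For odd $m$ take $\xi=\eta=0$ and $a_1=\ri\tau^m$. For even $m$ take
\[
\xi=-\epsilon\eta=\sqrt2\,\tau^{m/2},\qquad a_1=-\epsilon\tau^m\big(1+\ri(\sqrt3+\tau^r)\big).
\]
Then $k=m/2$ and $D=\tau^{2m+r}(2\sqrt3+\tau^r)$, so the type is \eqref{imag}.

Suppose the potential equals $(u_\pm,v_\pm)$ outside an interval. Let $U(\lambda)$ be the propagator of \eqref{gmv} across that interval, and let $g_\pm=g(\pm\infty)$. Then $C$ equals $g_+^{-1}Ug_-$ up to invertible diagonal factors on both sides. Choose $N$ larger than all the prescribed algebraic multiplicities. The orders and the type depend only on the Taylor polynomial of $C$ modulo $(\lambda-\lambda_j)^N$. So it is enough to achieve
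\begin{equation}\label{target}
U\equiv g_+C_jg_-^{-1}\pmod{(\lambda-\lambda_j)^N}\qquad\mbox{for all }j .
\end{equation}

{\it Step 2. A group of jets.} Let $\mathcal G$ be the group of collections of such Taylor polynomials of ${\rm SL}(3,\C)$-valued functions at the points $\lambda_j$. At an imaginary point we require that the function preserve the Hermitian form $HQ$ along the imaginary axis. The groups ${\rm SL}(3,\C)$ and ${\rm SU}(2,1)$ are connected, so $\mathcal G$ is a connected real Lie group. Since $g^\dag HQg=\Gamma$, the right sides of \eqref{target} define an element $\gamma\in\mathcal G$.

The jets of the functions $-\ri\lambda S$, with $S$ a constant matrix as in \eqref{gmv}, belong to the Lie algebra of $\mathcal G$. We claim that they generate it. The fixed algebra of $\sigma$ is $\su(3)$ or $\su(2,1)$. Split it as $\mathfrak k\oplus\mathfrak p$ into the $+1$ and $-1$ eigenspaces of $h$. The matrices $-\ri S$ span $\mathfrak p$, and simplicity gives $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$. So the functions $-\ri\lambda S$ generate all polynomials $X(\lambda)$ with
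\[
X(0)=0,\qquad X(\lambda)=hX(-\lambda)=\sigma X(\lambda^*).
\]
An element of the Lie algebra of $\mathcal G$ extends, by these two symmetries, to a collection of jets at all the points $\pm\lambda_j,\pm\lambda_j^*$. At the imaginary points the extension is consistent precisely because of the condition in the definition of $\mathcal G$. Interpolate these jets by a polynomial vanishing at $0$, and average it over the symmetry group. This proves the claim.

{\it Step 3. Piecewise constant potentials.} We use a standard argument of control theory \cite{JS}. Consider the maps
\[
E(t)=\re^{-\ri\lambda t_dS^{(d)}}\cdots\re^{-\ri\lambda t_1S^{(1)}}\in\mathcal G,\qquad t\in\R^d ,
\]
for all $d$ and all admissible constant matrices $S^{(i)}$. Choose a map and a point where the rank is the largest possible. Near that point the image is a submanifold. Every right-invariant field defined by some $-\ri\lambda S$ is tangent to it, since otherwise one more factor would raise the rank. The brackets of these fields are then tangent too, so by Step 2 the map is a submersion there.

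The group formed by all such products is therefore open, and so equals $\mathcal G$. Adding factors on the left, we obtain a map $E$ and a point $t^0$ such that $E(t^0)=\gamma$ and $E$ is a submersion at $t^0$. We may assume that no $t_i^0$ is zero, by moving the original point slightly before adding the factors. Since $-S$ is admissible together with $S$, we may then assume that all $t_i^0>0$. For $t$ near $t^0$, $E(t)$ is the jet of the propagator of a piecewise constant potential.

{\it Step 4. Smoothing.} The quadric $\epsilon|u|^2+|v|^2=1$ is connected. Join the consecutive values $S(-\infty),S^{(1)},\dots,S^{(d)},S(+\infty)$ by fixed smooth paths in it, constant near their ends. Insert these paths into the potential on intervals of length $\delta$. The jet $E_\delta(t)\in\mathcal G$ of the new propagator is continuous in $t$, and tends to $E(t)$ uniformly near $t^0$ as $\delta\to0$. Restrict $t$ to a small ball of dimension $\dim\mathcal G$, centred at $t^0$, on which $E$ is a diffeomorphism. By Brouwer's theorem, $E_\delta(t)=\gamma$ has a solution in this ball for small $\delta$. This is \eqref{target}.\Done

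In the GMV hierarchy the recursion is carried by $\tilde\Lambda_\pm^2$, acting on functions of definite parity \cite{GGMV,YV1,YV2}. For $s=0,1$, understood modulo $2$, put $Z^{[s]}=\frac12(Z+(-1)^shZ)$. Let $\mathcal H_s$ be the space of $L^p$ functions with $Z=\pi_SZ=Z^{[s]}$.

\begin{theorem}\label{th:square}
Let $\lambda_0\in\C_+$ be an eigenvalue of $\tilde\Lambda_\pm$. For each $s$, the map $Z\mapsto Z^{[s]}$ is an isomorphism of its root subspace onto the root subspace of $\tilde\Lambda_\pm^2|_{\mathcal H_s}$ at $\lambda_0^2$. The Jordan blocks of $\tilde\Lambda_\pm^2|_{\mathcal H_s}$ at $\lambda_0^2$ have the same sizes as those of $\tilde\Lambda_\pm$ at $\lambda_0$.

If $a_1$ has no real zeros and $F\in\mathcal H_s\cap L^1$ with $p>1$, then for almost every $x$
\begin{eqnarray}\label{final}
F(x)&=&\lim_{R\to\infty}\frac1\pi\int_{-R}^R\sum_{\alpha>0}(\tilde{\bf e}^+_\alpha)^{[s]}(x,\lambda)\,\lla(\tilde{\bf e}^+_{-\alpha})^{[s+1]},[S,F]\rra\,\rd\lambda\\ \nonumber
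&&{}-2\ri\sum_{\lambda_0\in\C_+}\sum_i\ \sum_{l+l'=d_i-1}\tilde\Phi^{[s]}_{i,l}(x)\,\lla\tilde\Psi^{[s+1]}_{i,l'},[S,F]\rra .
\end{eqnarray}
\end{theorem}

\Proof Let $V(\lambda)$ denote the root subspace of $\tilde\Lambda_\pm$ at $\lambda$. The root subspace of $\tilde\Lambda_\pm^2$ at $\lambda_0^2$ is $V(\lambda_0)\oplus V(-\lambda_0)$, and $h$ interchanges the two summands. Its intersection with $\mathcal H_s$ is therefore the graph $\{Z+(-1)^shZ:Z\in V(\lambda_0)\}$. The map $Z\mapsto Z^{[s]}$ commutes with $\tilde\Lambda_\pm^2$. On $V(\lambda_0)$ we have
\[
\tilde\Lambda_\pm^2-\lambda_0^2=(\tilde\Lambda_\pm-\lambda_0)(\tilde\Lambda_\pm+\lambda_0),
\]
and the second factor is invertible. Hence the powers of $\tilde\Lambda_\pm^2-\lambda_0^2$ and of $\tilde\Lambda_\pm-\lambda_0$ have the same kernels there, and the block sizes agree.

By \eqref{qsym} and uniqueness, $\chi^-(x,\lambda)=K\chi^+(x,-\lambda)K$. Together with $K\psi_0=\psi_0H$ this gives $\tilde{\mathcal Q}^-(x,y,-\lambda)=h\circ\tilde{\mathcal Q}^+(x,y,\lambda)\circ h$. Since $[S,F]$ has parity $s+1$, the term with $\gamma_R^-$ in \eqref{partial} is $(-1)^sh$ applied to the term with $\gamma_R^+$. Moreover, functions of opposite parities are orthogonal. By \eqref{Csym} and the relation between $\chi^\pm$, none of the minors has a real zero. Now \eqref{final} follows from \eqref{riesz} and Theorem \ref{th:exp}. The order of integration may be changed because $F\in L^1$ and $\chi^+$ is bounded on $\R\times[-R,R]$.\Done

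In particular, a nonzero root vector has nonzero components of both parities. So the two degenerate alternatives listed in \cite{YV2} do not arise for root vectors.

\section{Conclusion}

The Jordan form of the recursion operators at a non-real eigenvalue is the Smith form of the map \eqref{defM}. For the GMV system this gives a complete classification, which is the same for the Hermitian and the pseudo-Hermitian reduction and does not depend on the asymptotic values. A single block of size two occurs exactly when $a_1(\lambda)a_1(-\lambda^*)^*$ has a simple zero. Imaginary eigenvalues always carry three blocks, and for multiple zeros the orders of the minors do not in general determine the sizes. Formula \eqref{final} extends the reduced expansion of \cite{YV2} to all these cases, and \eqref{partial} covers real zeros of the minors as well.

Two limitations should be noted. The potentials of Theorem \ref{th:gmv} may have further eigenvalues besides the prescribed ones. For algebras other than $\asl(2)$ and $\asl(3)$, Theorem \ref{th:jordan} computes the type from the scattering data, but we have not listed all the types that occur.

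\end{document}
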